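\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{model}{Model}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\erm}{\mathcal{O}_{\mathrm{ERM}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Robust Learning of Bayesian Networks with Unknown Structure}
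\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a Bayesian network on $d$ discrete variables when an adversary replaces an $\eps$-fraction of the samples. Efficient algorithms whose total variation error does not grow with $d$ are known when the graph is given \cite{CDKS18,CL21}. The case of an unknown graph was left open.

For balanced networks of bounded in-degree, with a known variable order and unknown parent sets, we attain error $O(\eps\sqrt{\log(1/\eps)})$ in polynomial time from $O(d^2\log d/\eps^2)$ samples. For statistical query algorithms, this error is optimal by a known lower bound, and the exponent $2$ is optimal by a new one. When no order is known, we reduce robust learning of networks of bounded treewidth to $O(\log(1/\eps))$ ordinary likelihood maximizations.

Our method adapts the alternation between reweighting and black-box empirical risk minimization that \cite{JLST21} developed for linear regression, letting the black box choose the graph.
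\end{abstract}

\section{Introduction}

A Bayesian network specifies a distribution on $\Sigma^d$ through a directed acyclic graph (DAG), with parent sets $\pi(i)$, and one table of conditional probabilities for each vertex:
\begin{equation}\label{eq:bn}
P(x)=\prod_{i\in[d]}P\big(x_i\mid x_{\pi(i)}\big).
\end{equation}
In most applications the graph is not known. It is selected together with the tables, by maximizing the likelihood of the data.

This estimator is fragile under \emph{strong contamination}, where an adversary inspects the samples and replaces an $\eps$-fraction of them. The adversary can move each of the $d$ tables by about $\eps$, which causes total variation error of order $\min(1,\eps\sqrt d)$. Cheng, Diakonikolas, Kane and Stewart \cite{CDKS18} removed the dependence on $d$ when the graph is given, and posed the extension to unknown graphs as an open problem.

One might hope to find the edges by local tests and then run their algorithm. However, suppose each of $d/2$ variables has correlation $\Theta(d^{-1/2})$ with one unknown parent. Together these edges can place $P$ at distance $0.9$ from the uniform distribution, while an $\eps$-fraction of outliers makes every pairwise marginal exactly uniform (Section~\ref{sec:sq}). The outliers must therefore be removed before anything is known about the edges that they hide.

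\subsection{Our results}

A network is \emph{$c$-balanced} if all its table entries are at least $c$. We treat $c$ and the in-degree bound $k$ as constants, and take $\eps$ below a constant depending on them. This is the main regime of \cite{CDKS18}.

\paragraph{Ordered networks.} We first assume that a topological order is known, as it is for variables recorded over time. The parent sets are arbitrary and unknown, and the graph may have any treewidth and any out-degree.

\begin{theorem}[informal, see Theorem~\ref{thm:ordered}]\label{thm:inf1}
Let $P$ be a balanced network of in-degree at most $k$ with a known topological order. Given $n=O(d^2\log d/\eps^2)$ $\eps$-corrupted samples, an algorithm running in time $\mathrm{poly}(n,d^k)$ returns, with high probability, a network $Q$ of the same kind with $\TV(P,Q)=O(\eps\sqrt{\log(1/\eps)})$.
\end{theorem}

This is the error rate that \cite{CDKS18} obtain when the graph is given. Efficient statistical query (SQ) algorithms cannot improve it, even for balanced product distributions \cite{DKS22}.

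\paragraph{The price of an unknown graph.} With a known graph, $\widetilde O(d/\eps^2)$ samples suffice \cite{CDKS18}. The same is true for an unknown graph if we allow exponential time, by the minimum distance estimator \cite{DL01}. We show that for efficient SQ algorithms, the additional factor of $d$ in Theorem~\ref{thm:inf1} is necessary.

\begin{theorem}[informal, see Theorem~\ref{thm:sq}]
Fix $\eps>0$. An SQ algorithm that robustly learns balanced ordered networks of in-degree $1$ to error $0.4$ with polynomially many queries needs tolerance $d^{-1+o(1)}$, which corresponds to $d^{2-o(1)}$ samples.
\end{theorem}

\paragraph{Networks with no known order.} Without an order, finding the best graph is NP-hard even with no corruption \cite{CHM04}, and likelihood maximization remains hard for polytrees and for bounded treewidth \cite{Das99,Sre03}. For these classes we show that corruption adds only polynomial work.

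\begin{theorem}[informal, see Theorem~\ref{thm:tw}]\label{thm:inf3}
Let $\cG$ be any family of DAGs whose moral graphs have treewidth at most $k$. Balanced networks on $\cG$ can be learned from $d^{O(k)}/\eps^2$ $\eps$-corrupted samples to error $O(\eps\log^{(k+1)/2}(1/\eps))$, using polynomial time and $O(\log(1/\eps))$ calls to a maximum likelihood routine for $\cG$. For forests the error is $O(\eps\sqrt{\log(1/\eps)})$.
\end{theorem}

The routine runs in polynomial time for forests \cite{CL68} and for tree-augmented naive Bayes networks \cite{FGG97}, so for those classes no oracle is needed.

Two cases are left open. We do not remove balancedness, and we do not obtain a reduction like Theorem~\ref{thm:inf3} when the order is unknown and the treewidth is unbounded.

\subsection{Prior work}

Efficient robust estimation with dimension-independent error began with \cite{DKKLMS16,LRV16}. The work closest to ours is \cite{CDKS18}, whose algorithm was made nearly-linear time in \cite{CL21}. Both require the graph. For undirected models, \cite{DKSS21} learn Ising models of unknown structure under Dobrushin's condition. That condition rules out long-range correlations, which balanced networks can have even on trees.

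Without corruption, the Chow--Liu algorithm learns trees with near-optimal sample complexity \cite{BGPV21,DP21}. Its guarantees under misspecification are in KL divergence, which a small corruption can make very large. The algorithm of \cite{BBK21} tolerates corruption for tree Ising models, but controls only small marginals. Ordered networks are also autoregressive models of horizon $d$. For autoregressive models with arbitrary features, \cite{RBHKF25,JZLC26} show that efficient learners must amplify misspecification by a factor that grows with the horizon. Theorem~\ref{thm:inf1} gives a class with unknown sparse dependencies where the error under contamination is independent of the horizon.

\subsection{Techniques}

\paragraph{Alternating with a black box.} Our starting point is the regression algorithm of Jambulapati, Li, Schramm and Tian \cite{JLST21}, which builds on \cite{BP21,DKK19}. Their identifiability argument says that a parameter is accurate if it nearly minimizes a reweighted loss and a second moment bound holds under the same weights. They reach both conditions by alternating reweighting with calls to an empirical risk minimizer (ERM), in phases that each halve a known bound on the error.

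Since the ERM is a black box, it can search over graphs. There is no gradient between two graphs, so we state the certificate in terms of the loss itself. If $Q$ maximizes the likelihood under a reweighted sample $\mu_w$, then $\ell=\log(P/Q)$ has nonpositive mean under $\mu_w$, and hence
\[
\KL(P\|Q)\le \E_P[\ell]-\E_{\mu_w}[\ell].
\]
The right side is small if the outliers do not inflate the second moment of $\ell$. In \cite{JLST21} the second moment bound is tied to the current parameter, and the loss serves as a potential that limits the number of alternations. We instead certify a family of functions containing every $\ell$ that the next ERM call could produce. One alternation per phase then suffices.

\paragraph{Ordered networks.} Here $\ell$ is, up to a small drift, a martingale whose increments each depend on a few unknown coordinates. We extend the martingale features of \cite{CDKS18} to all candidate parent sets, and control the sparse directions with a semidefinite program, in the spirit of robust sparse estimation \cite{BDLS17}. The features are centered at the current network, and the resulting error in their second moments scales with the current radius. This is what lets each phase halve the radius. As in \cite{DKKLMS16,CDG19}, the weights come from a convex program.

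\paragraph{Bounded treewidth.} Without an order we certify all low-degree functions. We prove that these are hypercontractive under every balanced model of bounded treewidth, however strong its long-range correlations, and that this has a sum-of-squares proof. For the uniform distribution on the hypercube such a proof was given in \cite{BBHKSZ12}. A fourth moment filter in the style of \cite{KSS18} then gives a first estimate. We refine it by using the second moments of the current network as a reference, as \cite{DKSS21} do for exponential families.

\section{Preliminaries}

Sections~\ref{ssec:notation} and~\ref{ssec:model} fix notation and the statistical model. Section~\ref{ssec:regular} gives the deterministic conditions under which we work. Section~\ref{ssec:tools} proves two lemmas used by both algorithms.

\subsection{Notation}\label{ssec:notation}

\paragraph{General notation.} The letter $C$ denotes constants that depend only on $c$ and $k$ and may change between appearances. Subscripted constants are fixed. We assume $d\ge2$ and that $\eps$ is sufficiently small in terms of $c$ and $k$. We write $L:=\log(1/\eps)$. For a measure $\mu$ we write $\mu f:=\int f\,d\mu$. Norms $\norm{f}_p$ of functions are taken under the true distribution $P$ unless we say otherwise.

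\paragraph{Distributions.} A distribution on $\Sigma^d$ is \emph{$b$-spread} if, for all $m$, each assignment to any $m$ variables has probability at least $b^m$. A $b$-balanced network is $b$-spread, as one sees by sampling its variables in topological order. We use the standard bounds $2\TV(P,Q)^2\le\KL(P\|Q)$ and $\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2\le\KL(P\|Q)$, and the following inequality.

\begin{fact}[\cite{Rio09}]\label{fact:rio}
If $f_0,\dots,f_d$ is a martingale with $f_0$ constant and $p\ge2$, then $\norm{f_d}_p^2\le f_0^2+(p-1)\sum_i\norm{f_i-f_{i-1}}_p^2$.
\end{fact}

We describe our algorithms in exact arithmetic. Our semidefinite programs are bounded and their thresholds allow constant-factor slack, so solving them to exponentially small error changes only constants.

\subsection{Our statistical model}\label{ssec:model}

\begin{model}[strong contamination]\label{model}
Let $\cG$ be a family of DAGs on $[d]$ of in-degree at most $k$, where $k\ge1$. Let $P$ be a $c$-balanced network on an unknown graph in $\cG$. Samples $Y_1,\dots,Y_n$ are drawn independently from $P$. An adversary inspects them and changes those in a set $B\subset[n]$ with $|B|\le\eps n$. We observe the result $X_1,\dots,X_n$, and we know $c$, $k$ and $\eps$.
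\end{model}

Note that $|\Sigma|\le1/c$. Let $G:=[n]\setminus B$, and let $\hP$ be the empirical distribution of the clean samples $Y_1,\dots,Y_n$. We use weights from
\[
W:=\Big\{w\in[0,\tfrac1n]^n:\ \textstyle\sum_jw_j\ge1-2\eps\Big\},
\]
and let $\mu_w$ be the measure with mass $w_j$ at $X_j$. For $w\in W$, separating $G$ from $B$ gives
\begin{equation}\label{eq:decomp}
\mu_w=\hP-\mu^-+\mu^+,
\end{equation}
where $0\le\mu^-\le\hP$ has mass at most $3\eps$, and $\mu^+\ge0$ has mass at most $\eps$. The weights $w^G:=\frac1n\one_G$ lie in $W$ and satisfy $\mu_{w^G}\le\hP$.

\begin{definition}[ERM oracle]
On input $w\in W$, the oracle $\erm$ returns a network $Q$ on a graph in $\cG$ whose tables are the conditional frequencies of $\mu_w$. Its loss $\mu_w(-\log Q)$ is within $\eps^2$ of the minimum over all networks on graphs in $\cG$.
\end{definition}

For a fixed graph the conditional frequencies minimize the loss, so the requirement on the tables is no restriction.

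\subsection{Regularity assumptions}\label{ssec:regular}

Let $\cL$ be the set of sums of $2d$ functions that each depend on at most $2k+1$ variables. Let $\cF$ be the linear span of the functions of at most $k+1$ variables, and let $N:=\dim\cF\le Cd^{k+1}$.

\begin{assumption}[deterministic regularity]\label{as:1}
The clean samples satisfy the following.
\begin{enumerate}
\item For all $f\in\cL$ and $t\in\R$, $|\hP(f>t)-P(f>t)|\le\eps$.
\item For all $g:\Sigma^d\to[-1,1]$ depending on at most $6k+2$ variables, $|\hP g-Pg|\le\eps/d$.
\end{enumerate}
\end{assumption}

Section~\ref{sec:tw} needs one more condition.

\begin{assumption}[deterministic regularity, bounded treewidth]\label{as:2}
There is a basis $\phi_1=1,\phi_2,\dots,\phi_N$ of $\cF$, orthonormal under $P$, such that $|\hP g-Pg|\le\eps/N^2$ for every product $g$ of four basis elements.
\end{assumption}

The next proposition is proved in Appendix~\ref{app}.

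\begin{proposition}\label{prop:samples}
If $n\ge Cd^2\log(d/\delta)/\eps^2$, Assumption~\ref{as:1} holds with probability at least $1-\delta$. If the moral graph of $P$ has treewidth at most $k$ and $n\ge Cd^{8(k+1)}\log(d/\delta)/\eps^2$, both assumptions hold with probability at least $1-\delta$.
\end{proposition}

Assumption~\ref{as:1} is in force through Section~\ref{sec:tw}. Together with \eqref{eq:decomp}, it shows that for $w\in W$ and $g:\Sigma^d\to[0,1]$ depending on at most $6k+2$ variables,
\begin{equation}\label{eq:local}
\mu_wg\ge Pg-4\eps.
\end{equation}
From now on, let $b:=c^{k+1}/2$.

\begin{lemma}\label{lem:erm}
If $w\in W$ and $Q=\erm(w)$, then $Q$ is $b$-balanced and $\mu_w\log(P/Q)\le\eps^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, each assignment to at most $k+1$ variables has $\mu_w$-mass at least $c^{k+1}-4\eps\ge b$. A table entry of $Q$ is such a mass divided by a number at most $1$. The second claim holds because $P$ is one of the networks over which the oracle minimizes.
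\end{proof}

\subsection{Two tools}\label{ssec:tools}

The first lemma says that a nearly exact upper bound on a second moment determines the mean.

\begin{lemma}\label{lem:mean}
Let $f\in\cL$, $\rho>0$ and $1\le\nu\le k+1$ satisfy
\[
\norm f_p\le p^{\nu/2}\rho\ \text{ for all }p\ge2,\qquad|\hP f-Pf|\le\eps\rho,\qquad|\hP f^2-Pf^2|\le\eps\rho^2.
\]
If $w\in W$ and $\mu_wf^2\le Pf^2+s\rho^2$ for some $s\ge0$, then $|\mu_wf-Pf|\le C\rho\,(\eps L^{\nu/2}+\sqrt{\eps s})$.
\end{lemma}
\begin{proof}
Let $p:=2L$ and $a:=e^2p^\nu\rho^2$. Then $P(f^2-a)_+\le a^{1-p/2}P|f|^p\le ae^{-p}=\eps^2a$. Applying Assumption~\ref{as:1}.1 to $\pm f$ and integrating over thresholds gives $|(\hP-P)\min(f^2,a)|\le2\eps a$. Since $(f^2-a)_+=f^2-\min(f^2,a)$, it follows that
\[
\hP(f^2-a)_+\le\eps^2a+\eps\rho^2+2\eps a\le4\eps a.
\]
Hence in \eqref{eq:decomp} we have $\mu^-f^2\le3\eps a+4\eps a=7\eps a$, and
\[
\mu^+f^2=\mu_wf^2-\hP f^2+\mu^-f^2\le s\rho^2+8\eps a.
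\]
By Cauchy--Schwarz, $|\mu_wf-Pf|\le\eps\rho+\sqrt{3\eps\cdot7\eps a}+\sqrt{\eps(s\rho^2+8\eps a)}$.
\end{proof}

The second describes the likelihood ratio of two distributions that factor in a common order.

\begin{lemma}\label{lem:aligned}
Let $P,Q$ be $b$-spread. Suppose that after relabeling the variables, both factor as in \eqref{eq:bn} with the same parent sets $S_i\subseteq[i-1]$, where $|S_i|\le m:=\max(2k,5)$. Define
\[
\ell_i:=\log\frac{P(x_i\mid x_{S_i})}{Q(x_i\mid x_{S_i})},\qquad\kappa_i:=\E_P[\ell_i\mid x_{<i}],\qquad D_i:=\norm{\ell_i}_\infty,\qquad D^2:=\sum_iD_i^2.
\]
Then the following hold.
\begin{enumerate}
\item The two conditional probabilities in $\ell_i$ differ by at most $D_i$, and $0\le\kappa_i\le CD_i^2$.
\item $D^2\le C\,\KL(P\|Q)$.
\item $\norm{\log(P/Q)}_p\le2\sqrt p\,D+CD^2$ for all $p\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the conditional probabilities lie in $[b',1]$, where $b':=b^{m+1}$. So their largest difference $e_i$ satisfies $b'D_i\le e_i\le D_i$. The function $\kappa_i$ is the KL divergence between the two conditional laws of $x_i$. It is at most their $\chi^2$ divergence, which is at most $|\Sigma|e_i^2/b'$. This proves the first item.

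The assignment to $x_{S_i}$ attaining $e_i$ has probability at least $b'$, so Pinsker's inequality gives $P\kappa_i\ge2b'e_i^2\ge2(b')^3D_i^2$. Summing and using $\KL(P\|Q)=\sum_iP\kappa_i$ proves the second item.

Finally, $\log(P/Q)=\sum_i(\ell_i-\kappa_i)+\sum_i\kappa_i$. The first sum is a martingale with increments bounded by $2D_i$, so the third item follows from Fact~\ref{fact:rio}.
\end{proof}

\section{Ordered networks}\label{sec:ordered}

In this section, $\cG$ consists of all DAGs with $\pi(i)\subseteq[i-1]$ and $|\pi(i)|\le k$. The loss is a sum over vertices, so $\erm$ can be implemented in time $\mathrm{poly}(n,d^k)$ by trying every parent set for each vertex. Section~\ref{ssec:id1} gives a condition on $w$ under which $\erm(w)$ is accurate. Section~\ref{ssec:half1} enforces it using an earlier estimate, and Section~\ref{ssec:full1} gives the full algorithm.

\subsection{Identifiability proof for ordered networks}\label{ssec:id1}

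For each $i\in[d]$, consider all triples $a=(S,\sigma,y)$ with $S\subseteq[i-1]$, $|S|\le2k$, $\sigma\in\Sigma^S$ and $y\in\Sigma$. For a network $Q$ on a graph in $\cG$, define the features
\[
\psi^Q_{i,a}(x):=\one[x_S=\sigma]\,\big(\one[x_i=y]-Q(x_i=y\mid x_{<i})\big).
\]
Each takes values in $[-1,1]$ and depends on at most $3k+1$ variables. They form a vector $\psi^Q$ of length at most $Cd^{2k+1}$, divided into $d$ blocks indexed by $i$. For a coefficient vector $z$ with blocks $z_i$, let
\[
\norm z_*^2:=\sum_i\norm{z_i}_1^2,\qquad\text{so that}\qquad\sum_i\norm{z_i}_1\le\sqrt d\,\norm z_*.
\]
Write $\zeta:=\psi^P$. Under $P$, the blocks $\zeta_1,\dots,\zeta_d$ are martingale differences.

\begin{proposition}\label{prop:id1}
Suppose $w\in W$ and $s\ge0$ satisfy
\begin{equation}\label{eq:cert}
\mu_w(z^\top\zeta)^2\le P(z^\top\zeta)^2+s\norm z_*^2\quad\text{for all }z.
\end{equation}
Then $Q:=\erm(w)$ satisfies $\KL(P\|Q)\le C(\eps^2L+\eps s)$.
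\end{proposition}
\begin{proof}
By Lemma~\ref{lem:erm}, we may apply Lemma~\ref{lem:aligned} with $S_i$ the union of the parent sets of $i$ in $P$ and in $Q$. Write $\log(P/Q)=M+A$, where $M:=\sum_i(\ell_i-\kappa_i)\in\cL$ and $A:=\sum_i\kappa_i$. Then $PM=0$ and $PA=\KL(P\|Q)$.

Let $z_{i,(S_i,\sigma,y)}$ be the value of $\ell_i$ at $x_{S_i}=\sigma$, $x_i=y$, and let all other entries of $z$ be zero. Then $M=z^\top\zeta$, and $\rho:=\norm z_*\le|\Sigma|^{2k+1}D$. We may assume $\rho>0$, since otherwise $Q=P$.

The $i$th increment of $M$ is bounded by $\norm{z_i}_1$, so Fact~\ref{fact:rio} gives $\norm M_p\le\sqrt p\,\rho$. Assumption~\ref{as:1}.2 gives
\[
|(\hP-P)M|\le\frac\eps d\sum_i\norm{z_i}_1\le\eps\rho,\qquad|(\hP-P)M^2|\le\frac\eps d\Big(\sum_i\norm{z_i}_1\Big)^2\le\eps\rho^2.
\]
Thus Lemma~\ref{lem:mean} applies with $\nu=1$, and $|\mu_wM|\le CD(\eps\sqrt L+\sqrt{\eps s})$.

Each $\kappa_i$ depends on at most $2k$ variables and lies in $[0,CD_i^2]$. So \eqref{eq:local} gives $\mu_wA\ge\KL(P\|Q)-C\eps D^2$. Since $\mu_w(M+A)\le\eps^2$ by Lemma~\ref{lem:erm},
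\[
\KL(P\|Q)\le\eps^2+C\eps D^2+CD\big(\eps\sqrt L+\sqrt{\eps s}\big).
\]
Substitute $D^2\le C\,\KL(P\|Q)$. The second term is absorbed because $\eps$ is small, and solving the remaining quadratic inequality proves the claim.
\end{proof}

\subsection{Halving the distance to $P$}\label{ssec:half1}

Condition \eqref{eq:cert} involves the unknown $P$. We enforce it with the features of a network $Q$ known to satisfy $\KL(P\|Q)\le R^2$. Below, $C_2$ is a sufficiently large constant, and $C_1$ is sufficiently large in terms of $C_2$.

\begin{algorithm}[ht]
\caption{$\mathsf{HalveOrdered}(Q,R)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a $b$-balanced network $Q$ on a graph in $\cG$, and $R\ge C_1\eps\sqrt L$ with $\KL(P\|Q)\le R^2$
\STATE $\psi\gets\psi^Q$, $s\gets C_2(R+R^2)$
\STATE $Z^0\gets\frac1n\sum_j\psi(X_j)\psi(X_j)^\top$ with its off-diagonal blocks set to zero
\STATE\label{line:sdp} Find $w\in W$ and a symmetric $Z\succeq\mu_w\psi\psi^\top$ such that the entries of $Z-Z^0$ have absolute value at most $s$ in the diagonal blocks, and at most $s/d$ elsewhere
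\RETURN $\erm(w)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:half1}
The semidefinite program in Line~\ref{line:sdp} is feasible, and the output $Q'$ of $\mathsf{HalveOrdered}$ satisfies $\KL(P\|Q')\le R^2/4$.
\end{lemma}
\begin{proof}
Let $\Delta:=\psi-\zeta$. By Lemma~\ref{lem:aligned}, the entries of the block $\Delta_i$ are bounded by numbers $u_i$ with $\sum_iu_i^2\le u^2$, where $u:=CR$. Since $R\ge\eps$, we can choose $C_2$ so that
\[
s\ge2(4u+u^2+4\eps).
\]
The matrix $Z^\star:=P\zeta\zeta^\top$ is block diagonal by the martingale property, and its entries lie in $[-1,1]$. Within a diagonal block, replacing $\zeta$ by $\psi$ changes an entry by at most $2u$. Sampling changes it by at most $\eps$, and corruption by at most $2\eps$. Writing $\norm\cdot_{\max}$ for the largest absolute entry, we get
\begin{equation}\label{eq:z0}
\norm{Z^0-Z^\star}_{\max}\le2u+3\eps.
\end{equation}

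\emph{Feasibility.} By Cauchy--Schwarz, pointwise,
\[
\psi\psi^\top\preceq(1+u)\zeta\zeta^\top+\Big(1+\frac1u\Big)\Delta\Delta^\top,\qquad\Delta\Delta^\top\preceq u^2\bigoplus_i\frac{\Delta_i\Delta_i^\top}{u_i^2},
\]
where a block with $u_i=0$ is read as zero. Taking expectations gives a block diagonal matrix $Z^1\succeq P\psi\psi^\top$ with $\norm{Z^1-Z^\star}_{\max}\le2u+u^2$. Set $Z:=Z^1+(\hP-P)\psi\psi^\top$. Then $Z\succeq\hP\psi\psi^\top\succeq\mu_{w^G}\psi\psi^\top$. By Assumption~\ref{as:1}.2, $\norm{Z-Z^1}_{\max}\le\eps/d$. With \eqref{eq:z0}, this shows that $(w^G,Z)$ is feasible, even with $s/2$ in place of $s$.

\emph{Accuracy.} Let $(w,Z)$ be any feasible pair. By the constraints and \eqref{eq:z0}, for every $z$,
\[
\mu_w(z^\top\psi)^2\le z^\top Zz\le z^\top Z^\star z+2s\norm z_*^2+\frac sd\Big(\sum_i\norm{z_i}_1\Big)^2\le P(z^\top\zeta)^2+3s\norm z_*^2.
\]
Also $|z^\top\Delta|\le\sum_iu_i\norm{z_i}_1\le u\norm z_*$ pointwise, and $P(z^\top\zeta)^2\le\norm z_*^2$. The triangle inequality in $L^2(\mu_w)$ now gives
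\[
\mu_w(z^\top\zeta)^2\le P(z^\top\zeta)^2+\big(3s+2u\sqrt{1+3s}+u^2\big)\norm z_*^2\le P(z^\top\zeta)^2+10s\norm z_*^2.
\]
By Proposition~\ref{prop:id1}, $\KL(P\|Q')\le C\big(\eps^2L+C_2\eps R+C_2\eps R^2\big)$. This is at most $R^2/4$, because $R\ge C_1\eps\sqrt L$ and $\eps$ is small.
\end{proof}

\subsection{Full algorithm}\label{ssec:full1}

\begin{algorithm}[ht]
\caption{$\mathsf{RobustOrdered}$}
\begin{algorithmic}[1]
\STATE $Q\gets\erm(\frac1n\one)$, $R\gets\sqrt{d\log(1/b)}$
\WHILE{$R\ge C_1\eps\sqrt L$}
\STATE $Q\gets\mathsf{HalveOrdered}(Q,R)$, $R\gets R/2$
\ENDWHILE
\RETURN $Q$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:ordered}
Under Model~\ref{model}, let $\cG$ be the family of all DAGs of in-degree at most $k$ consistent with a given order, and let $\eps\le\eps_0(c,k)$. If $n\ge Cd^2\log(d/\delta)/\eps^2$, then with probability at least $1-\delta$, $\mathsf{RobustOrdered}$ returns a network $Q$ on a graph in $\cG$ with
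\[
\KL(P\|Q)\le C\eps^2\log(1/\eps),\qquad\TV(P,Q)\le C\eps\sqrt{\log(1/\eps)}.
\]
It runs in time $\mathrm{poly}(n,d^k)$.
\end{theorem}
\begin{proof}
Condition on Assumption~\ref{as:1}, using Proposition~\ref{prop:samples}. Every iterate is $b$-balanced by Lemma~\ref{lem:erm}. In particular the first has $Q(x)\ge b^d$ for all $x$, so $\KL(P\|Q)\le d\log(1/b)$. Lemma~\ref{lem:half1} preserves the invariant $\KL(P\|Q)\le R^2$, which gives the error bounds on exit. There are $O(\log(d/\eps))$ phases, each with one ERM call and one semidefinite program of size $\mathrm{poly}(n,d^k)$.
\end{proof}

\section{Networks of bounded treewidth}\label{sec:tw}

In this section, $\cG$ is any family of DAGs whose moral graphs have treewidth at most $k$. (The moral graph makes each set $\pi(i)\cup\{i\}$ a clique.) We use both assumptions. We set $\nu:=1$ if $k=1$, which is the case of forests, and $\nu:=k+1$ otherwise.

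Section~\ref{ssec:hyper} proves hypercontractivity, and Section~\ref{ssec:id2} derives identifiability from it. Section~\ref{ssec:first} computes a first estimate, and Section~\ref{ssec:full2} refines it.

\subsection{Hypercontractivity}\label{ssec:hyper}

For forms $A,B$ in indeterminates $z$, write $A\preceq B$ if $B-A$ is a sum of squares. For quadratic forms this holds whenever $A\le B$ pointwise. If $0\preceq A\preceq A'$ and $0\preceq B\preceq B'$, then $AB\preceq A'B'$. A \emph{linear family} in a space of functions is an expression $f=\sum_az_af^{(a)}$ with each $f^{(a)}$ in that space.

For a graph $H$, let $\cK_r(H)$ be the span of the functions that depend only on a union of $r$ cliques of $H$. We count the empty set as a clique, and $\cK_0(H)$ consists of the constants.

\begin{proposition}\label{prop:hyper}
For all $\beta>0$ and integers $k,r,r'\ge0$ there is a constant $K$ with the following property. Let $H$ be a chordal graph whose cliques have size at most $k+1$. Take expectations and norms under a $\beta$-spread distribution that factors over the cliques of $H$.
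\begin{enumerate}
\item For linear families $f$ in $\cK_r(H)$ and $g$ in $\cK_{r'}(H)$, we have $\E[f^2g^2]\preceq K\,\E[f^2]\,\E[g^2]$.
\item For $f\in\cK_r(H)$ and $p\ge2$, we have $\norm f_p\le Kp^{r/2}\norm f_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Number the vertices so that the earlier neighbors $\pi_i$ of each vertex $i$ form a clique, and let $B_i:=\pi_i\cup\{i\}$. Summing out the variables from last to first shows that the law of $x_i$ given $x_{<i}$ depends only on $x_{\pi_i}$. For $f\in\cK_r(H)$ with $r\ge1$, let $f_i:=\E[f\mid x_{\le i}]$ and $\partial_if:=f_i-f_{i-1}$.

\emph{Structure of the increments.} We claim that $f_i$ is a sum of terms that each depend on a union of $r$ cliques contained in $[i]$. This holds for $i=d$. Suppose it holds for $i$. A term none of whose cliques contains $i$ is unchanged in $f_{i-1}$. Any clique in $[i]$ containing $i$ lies in $B_i$, so every other term depends on $B_i$ and at most $r-1$ cliques in $[i-1]$. Its conditional expectation given $x_{<i}$ depends on $\pi_i$ and those same cliques. This proves the claim. It also shows that
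\begin{equation}\label{eq:drop}
f_i,\ \partial_if\in\cK_r(H),\qquad\text{and}\qquad\partial_if\in\cK_{r-1}(H-B_i)\ \text{ once $x_{B_i}$ is fixed.}
\end{equation}
Write $\E_\sigma$ for expectation conditioned on $x_{B_i}=\sigma$. The conditional law of the remaining variables factors over the chordal graph $H-B_i$ and is $\beta^{k+2}$-spread. Each $\sigma$ has probability at least $\beta^{k+1}$, so
\begin{equation}\label{eq:pin}
\E_\sigma[h^2]\preceq\beta^{-(k+1)}\,\E[h^2]\quad\text{for every linear family }h.
\end{equation}

\emph{Item 1.} We induct on $r+r'$, for all $\beta$ at once. If $r=0$ or $r'=0$, the claim holds with $K=1$. Otherwise, let $h$ be a linear family in $\cK_r(H)$. By \eqref{eq:drop}, the induction hypothesis for $(r,r'-1)$ applies under each $\E_\sigma$. Combining it with \eqref{eq:pin} and averaging over $\sigma$ gives a constant $K'$ with
\begin{equation}\label{eq:step}
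\E[h^2(\partial_ig)^2]\preceq K'\,\E[h^2]\,\E[(\partial_ig)^2].
\end{equation}
The same holds with the roles of $f$ and $g$ exchanged.

Now write $f_ig_i=f_{i-1}g_{i-1}+T_i$, where $T_i:=f_{i-1}\partial_ig+g_{i-1}\partial_if+\partial_if\,\partial_ig$. The increments have conditional mean zero, so
\begin{align*}
\E[f_i^2g_i^2]-\E[f_{i-1}^2g_{i-1}^2]&=2\E[f_{i-1}g_{i-1}\,\partial_if\,\partial_ig]+\E[T_i^2]\\
&\preceq4\E[f_{i-1}^2(\partial_ig)^2]+4\E[g_{i-1}^2(\partial_if)^2]+3\E[(\partial_if)^2(\partial_ig)^2].
\end{align*}
Apply \eqref{eq:step} to each term and sum over $i$. Each of $\E[f_{i-1}^2]$, $\E[(\partial_if)^2]$, $\sum_i\E[(\partial_if)^2]$ and $f_0^2$ is $\preceq\E[f^2]$, and likewise for $g$. This proves the claim with $K=1+11K'$.

\emph{Item 2.} We induct on $r$, the case $r=0$ being trivial. By \eqref{eq:drop}, the induction hypothesis and \eqref{eq:pin}, there are constants $K',K''$ with
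\[
\norm{\partial_if}_p\le\max_\sigma\big(\E_\sigma|\partial_if|^p\big)^{1/p}\le K'p^{(r-1)/2}\max_\sigma\big(\E_\sigma(\partial_if)^2\big)^{1/2}\le K''p^{(r-1)/2}\norm{\partial_if}_2.
\]
Fact~\ref{fact:rio} and $f_0^2+\sum_i\norm{\partial_if}_2^2=\norm f_2^2$ complete the proof.
\end{proof}

A network on a graph in $\cG$ factors over a chordal supergraph $H$ of its moral graph, with cliques of size at most $k+1$. Single vertices are cliques, so $\cF\subseteq\cK_{k+1}(H)$. Fix $K\ge1$ as in Proposition~\ref{prop:hyper} for $\beta=b$ and $r=r'=k+1$. It applies to $P$ and to every output of $\erm$.

Let $f=\sum_az_a\phi_a$ in the basis of Assumption~\ref{as:2}, so that $Pf^2=\norm z_2^2$. That assumption gives
\begin{equation}\label{eq:emp}
|(\hP-P)f|\le\eps\norm f_2,\qquad|(\hP-P)f^2|\le\eps Pf^2,\qquad\hP f^4\preceq(K+1)(Pf^2)^2.
\end{equation}
The first two bounds use $\phi_1=1$ and $\norm z_1\le\sqrt N\norm z_2$. For the third, $(\hP-P)f^4$ is a quadratic form in $z\otimes z$ whose $N^2\times N^2$ matrix has operator norm at most $\eps$. Hence $(\hP-P)f^4\preceq\eps\norm z_2^4$, and we add Proposition~\ref{prop:hyper}.1. None of the statements in \eqref{eq:emp} depends on the basis.

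\subsection{Identifiability proof for bounded treewidth}\label{ssec:id2}

For forests we use the ordering lemma of Daskalakis and Pan.

\begin{fact}[\cite{DP17}]\label{fact:dp}
For any two tree-structured distributions on the same variables, possibly with different trees, there is an ordering in which both factor as in \eqref{eq:bn} with common parent sets of size at most $5$.
\end{fact}

\begin{proposition}\label{prop:id2}
Suppose $w\in W$ and $s\in[0,1]$ satisfy $\mu_wf^2\le(1+s)Pf^2$ for all $f\in\cF$. Then $Q:=\erm(w)$ satisfies $\KL(P\|Q)\le C(\eps^2L^\nu+\eps s)$.
\end{proposition}
\begin{proof}
Let $\ell:=\log(P/Q)$, which lies in $\cF\cap\cL$. We may assume $\ell\ne0$. Let $\rho$ be the least number with $\norm\ell_2\le\rho$ and $\norm\ell_p\le p^{\nu/2}\rho$ for all $p\ge2$. We first show that
\begin{equation}\label{eq:growth}
\min(\rho,\rho^2)\le C\,\KL(P\|Q).
\end{equation}
If $k=1$, then Fact~\ref{fact:dp} and Lemma~\ref{lem:aligned} give $\rho\le C(D+D^2)$ and $D^2\le C\,\KL(P\|Q)$, which imply \eqref{eq:growth}.

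If $k\ge2$, let $\sigma:=\norm\ell_2$. Proposition~\ref{prop:hyper} gives $\rho\le K\sigma$ and $P\ell^4\le K\sigma^4$. By the Paley--Zygmund inequality, $P(|\ell|\ge\sigma/2)\ge1/(2K)$. Moreover $Pe^{-\ell}=1$, and $t+e^{-t}-1\ge\frac13\min(|t|,t^2)$ for all real $t$. Therefore
\[
\KL(P\|Q)=P(\ell+e^{-\ell}-1)\ge\frac{\min(\sigma,\sigma^2)}{24K},
\]
which again implies \eqref{eq:growth}.

By \eqref{eq:emp}, Lemma~\ref{lem:mean} applies to $\ell$. Together with Lemma~\ref{lem:erm}, it gives
\[
\KL(P\|Q)=P\ell\le\eps^2+\theta\rho,\qquad\text{where }\theta:=C\big(\eps L^{\nu/2}+\sqrt{\eps s}\big).
\]
Since $\eps$ and $\theta$ are small, \eqref{eq:growth} rules out $\rho>1$. So $\rho^2\le C(\eps^2+\theta\rho)$, whence $\rho\le C\theta$ and $\KL(P\|Q)\le C\theta^2$.
\end{proof}

\subsection{First phase}\label{ssec:first}

Fix any basis of $\cF$, and let $f_z$ be the function with coordinates $z$. A \emph{pseudo-expectation} $\pE$ is a linear functional on quartic forms in $z$ that is nonnegative on squares of quadratic forms. The test in Line~\ref{line:test} below is thus a semidefinite program of size $d^{O(k)}$. The weight update is the standard filtering step, as used in \cite{JLST21}.

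\begin{algorithm}[ht]
\caption{$\mathsf{MomentFilter}$}
\begin{algorithmic}[1]
\STATE $w\gets\frac1n\one$
\WHILE{some pseudo-expectation has $\pE(\mu_wf_z^2)^2=1$ and $\pE\,\mu_wf_z^4>8(K+1)$}\label{line:test}
\STATE $\tau_j\gets\pE f_z(X_j)^4$ for all $j$, and $\tau_{\max}\gets\max\{\tau_j:w_j>0\}$
\STATE $w_j\gets(1-\tau_j/\tau_{\max})w_j$ for all $j$
\ENDWHILE
\RETURN $w$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:first}
$\mathsf{MomentFilter}$ stops within $n$ iterations. It returns $w\in W$ with $\mu_wf^2\le(1+C\sqrt\eps)Pf^2$ for all $f\in\cF$.
\end{lemma}
\begin{proof}
We maintain the invariant that no more weight has been removed from $G$ than from $B$. This implies $w\in W$. For such $w$, \eqref{eq:decomp}, Cauchy--Schwarz and \eqref{eq:emp} give
\[
\mu_wf^2\ge\hP f^2-\sqrt{3\eps\,\hP f^4}\ge\tfrac12Pf^2\quad\text{for all }f\in\cF.
\]
So $(Pf_z^2)^2\preceq4(\mu_wf_z^2)^2$, and in each iteration,
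\[
\sum_{j\in G}w_j\tau_j\le\pE\,\hP f_z^4\le(K+1)\,\pE(Pf_z^2)^2\le4(K+1)<\sum_{j\in B}w_j\tau_j.
\]
The last step holds because $\sum_jw_j\tau_j>8(K+1)$. The update therefore preserves the invariant. It also sets some positive weight to zero, which bounds the number of iterations.

Evaluation at a point is a pseudo-expectation, so on exit $\mu_wf^4\le8(K+1)(\mu_wf^2)^2$ for all $f\in\cF$. Hence $\mu^+f^2\le\sqrt{\eps\,\mu_wf^4}\le C\sqrt\eps\,\mu_wf^2$. By \eqref{eq:decomp} and \eqref{eq:emp}, $\mu_wf^2\le(1+\eps)Pf^2+C\sqrt\eps\,\mu_wf^2$, and we rearrange.
\end{proof}

\subsection{Full algorithm}\label{ssec:full2}

Once we have a nearby network, its second moments give a sharper reference than the first phase does. Below, $C_3$ is a sufficiently large constant.

\begin{algorithm}[ht]
\caption{$\mathsf{RobustTreewidth}$}
\begin{algorithmic}[1]
\STATE $w\gets\mathsf{MomentFilter}$, $Q\gets\erm(w)$, $R\gets\sqrt\eps$
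\WHILE{$R\ge C_3\eps L^{\nu/2}$}
\STATE\label{line:lmi} Find $w\in W$ with $\mu_wf^2\le(1+10\sqrt KR)\,Qf^2$ for all $f\in\cF$
\STATE $Q\gets\erm(w)$, $R\gets R/2$
\ENDWHILE
\RETURN $Q$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tw}
Under Model~\ref{model}, suppose the moral graphs of $\cG$ have treewidth at most $k$, and let $\eps\le\eps_0(c,k)$. If $n\ge Cd^{8(k+1)}\log(d/\delta)/\eps^2$, then with probability at least $1-\delta$, $\mathsf{RobustTreewidth}$ returns a network $Q$ on a graph in $\cG$ with
\[
\TV(P,Q)\le C\eps\log^{\nu/2}(1/\eps),
\]
where $\nu=1$ if $k=1$ and $\nu=k+1$ otherwise. It makes $O(\log(1/\eps))$ calls to $\erm$ and uses $\mathrm{poly}(n,d^k)$ additional time.
\end{theorem}
\begin{proof}
Condition on both assumptions. We maintain the invariant $\KL(P\|Q)\le R^2$. It holds at the start, since Lemma~\ref{lem:first} and Proposition~\ref{prop:id2} give $\KL(P\|Q)\le C\eps^{3/2}\le\eps$.

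Consider an iteration, and let $f\in\cF$. Factor $P-Q=(\sqrt P-\sqrt Q)(\sqrt P+\sqrt Q)$, then apply Cauchy--Schwarz and Proposition~\ref{prop:hyper} for both networks:
\[
|Pf^2-Qf^2|\le R\Big(\sqrt{Pf^4}+\sqrt{Qf^4}\Big)\le\sqrt KR\,(Pf^2+Qf^2).
\]
As $\sqrt KR\le\sqrt{K\eps}\le\frac13$, each of $Pf^2$ and $Qf^2$ is at most $1+3\sqrt KR$ times the other. By \eqref{eq:emp} and $\eps\le R$, the weights $w^G$ satisfy
\[
\mu_{w^G}f^2\le(1+\eps)Pf^2\le(1+5\sqrt KR)\,Qf^2,
\]
so Line~\ref{line:lmi} is feasible. Conversely, every feasible $w$ satisfies $\mu_wf^2\le(1+CR)Pf^2$. By Proposition~\ref{prop:id2}, the next network has divergence at most $C(\eps^2L^\nu+\eps R)\le R^2/4$. This proves the invariant, and the error bound follows on exit.

Line~\ref{line:lmi} is a linear matrix inequality in $w$. Its right side requires the marginals of $Q$ on $2k+2$ variables, which we compute by dynamic programming over a tree decomposition \cite{Bod96}. The loop runs $O(L)$ times.
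\end{proof}

\section{A statistical query lower bound}\label{sec:sq}

An SQ algorithm with tolerance $\tau$ accesses a distribution by submitting functions $g$ with values in $[-1,1]$. It receives the mean of $g$ up to an adversarial error $\tau$. Answering such a query from data takes on the order of $\tau^{-2}$ samples. We use the pairwise correlation method of \cite{FGRVX17}. The construction is modeled on the lower bound for robust sparse mean estimation in \cite{DKS17}, with a hidden permutation in place of a hidden support.

\begin{theorem}\label{thm:sq}
Fix $\eps\in(0,\frac12]$ and $\gamma\in(0,1)$, and let $d$ be even and sufficiently large. Let $\mathcal P$ be the class of $\frac13$-balanced binary networks of in-degree at most $1$ consistent with a given order. Consider an SQ algorithm with tolerance $\tau=d^{\gamma-1}$. Suppose that for every $P\in\mathcal P$ and every $\widetilde P$ with $\TV(P,\widetilde P)\le\eps$, given access to $\widetilde P$, it outputs a distribution within total variation distance $0.4$ of $P$ with probability at least $\frac23$. Then it makes $2^{\Omega(d^{\gamma/2})}$ queries.
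\end{theorem}
\begin{proof}
Let $m:=d/2$, and call the variables $x_1,\dots,x_m,y_1,\dots,y_m\in\{\pm1\}$, in this order. Let $U\in\mathcal P$ be the uniform distribution. For a permutation $\pi$ of $[m]$, let $P_{\pi,\theta}$ have density $\prod_i(1+\theta y_ix_{\pi(i)})$ with respect to $U$. Set
\[
\theta:=\frac{10}{\sqrt m},\qquad\theta':=\frac{1-\eps}\eps\,\theta,\qquad P_\pi:=P_{\pi,\theta},\qquad\widetilde P_\pi:=(1-\eps)P_\pi+\eps P_{\pi,-\theta'}.
\]
For large $d$ these are distributions, $P_\pi\in\mathcal P$, and $\TV(P_\pi,\widetilde P_\pi)\le\eps$. The statistic $\sum_iy_ix_{\pi(i)}$ has mean $0$ under $U$ and $10\sqrt m$ under $P_\pi$, and variance at most $m$ under both. Chebyshev's inequality gives $\TV(P_\pi,U)\ge0.92$.

\emph{Correlations.} The density of $\widetilde P_\pi$ with respect to $U$ is $1+h_\pi$, where
\[
h_\pi=\sum_{\emptyset\ne T\subseteq[m]}a_{|T|}\prod_{i\in T}y_i\prod_{j\in\pi(T)}x_j,\qquad a_t:=(1-\eps)\theta^t+\eps(-\theta')^t.
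\]
Here $a_1=0$ and $|a_t|\le(\theta')^t$. Hence $Uh_\pi^2\le(1+(\theta')^2)^m\le\Lambda:=e^{100/\eps^2}$.

For two permutations, $U(h_\pi h_{\pi'})$ is the sum of $a_{|T|}^2$ over the nonempty sets $T$ with $\pi(T)=\pi'(T)$. Such a set is a union of cycles of $\pi^{-1}\pi'$. Let $r:=\lfloor m^{\gamma/2}\rfloor$. If $\pi^{-1}\pi'$ has at most $r$ cycles, there are at most $r^t$ such sets of size $t$. So for large $d$,
\[
0\le U(h_\pi h_{\pi'})\le\sum_{t\ge2}\big(r(\theta')^2\big)^t\le2r^2(\theta')^4\le\frac{\tau^2}2.
\]
A uniformly random permutation satisfies $\E[2^{\#\text{cycles}}]=m+1$, so it has more than $r$ cycles with probability at most $(m+1)2^{-r}$. By a union bound, there is a set $\Pi$ of $\lfloor2^{r/3}\rfloor$ permutations in which every distinct pair obeys the bound above.

\emph{Queries.} For a query $g$, let $J$ be the set of $\pi\in\Pi$ with $|\widetilde P_\pi g-Ug|>\tau$. With suitable signs, Cauchy--Schwarz gives
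\[
|J|\tau\le U\Big(g\sum_{\pi\in J}\pm h_\pi\Big)\le\sqrt{|J|\Lambda+|J|^2\tau^2/2},
\]
so $|J|\le2\Lambda/\tau^2$. Suppose the algorithm makes at most $|\Pi|\tau^2/(20\Lambda)$ queries, and answer each with its mean under $U$. For every choice of the algorithm's randomness, these answers are valid for at least nine tenths of the distributions $\widetilde P_\pi$. So for some $\pi\in\Pi$ they are valid with probability at least $0.9$.

The answers are always valid for $U$, so the output is within $0.4$ of $U$ with probability at least $\frac23$. Such an output is farther than $0.4$ from $P_\pi$. The algorithm therefore fails on $\widetilde P_\pi$ with probability at least $\frac23-\frac1{10}>\frac13$, a contradiction. Finally, $|\Pi|\tau^2/(20\Lambda)=2^{\Omega(d^{\gamma/2})}$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:samples}}\label{app}

We show that each of the three conditions fails with probability at most $\delta/3$.

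\emph{Assumption~\ref{as:1}.1.} The set $\cL$ is a union of at most $(d+1)^{2d(2k+1)}$ linear spaces, each containing the constants and of dimension at most $V:=2d|\Sigma|^{2k+1}$. Within one space, the sets $\{f>t\}$ have VC dimension at most $V$. If the whole class shatters $v\ge V$ points, then Sauer's lemma gives $2^v\le(d+1)^{2d(2k+1)}(ev/V)^V$, so $v\le Cd\log d$. The uniform convergence theorem for VC classes \cite{DL01} proves the condition once $n\ge C(d\log d+\log(1/\delta))/\eps^2$.

\emph{Assumption~\ref{as:1}.2.} Let $m:=6k+2$. It suffices to estimate the probability of each assignment to at most $m$ variables within $\eps/(d|\Sigma|^m)$. There are at most $Cd^m$ such assignments. By Hoeffding's inequality and a union bound, $n\ge Cd^2\log(d/\delta)/\eps^2$ suffices.

\emph{Assumption~\ref{as:2}.} Fix any basis $\phi_1=1,\dots,\phi_N$ of $\cF$ that is orthonormal under $P$. Every point has probability at least $c^d$. So Proposition~\ref{prop:hyper}.2 with $p=d$, which uses no assumption on the samples, gives
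\[
\norm{\phi_a}_\infty\le c^{-1}\norm{\phi_a}_d\le Cd^{(k+1)/2}.
\]
Each of the $N^4$ products of four basis elements is thus bounded by $Cd^{2(k+1)}$. By Hoeffding's inequality and a union bound, all their means are estimated within $\eps/N^2$ once $n\ge Cd^{4(k+1)}N^4\log(N/\delta)/\eps^2$. Since $N\le Cd^{k+1}$, the stated sample size suffices. \qed

\end{document}
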